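\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lpop}{\multimap}
\newcommand{\bang}{\mathord{!}}
\newcommand{\llam}{\lambda^{\circ}}
\newcommand{\id}{\mathit{id}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\hylo}{\mathit{hylo}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KK}{\mathbf{K}}
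\newcommand{\Def}{\mathbf{Def}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pill}{\mathrm{PILL}}
\newcommand{\pilly}{\mathrm{PILL}_Y}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\graph}[1]{\langle #1\rangle}

\begin{document}

\title[Recursive types without parametricity]{Recursive Types without Parametricity\\ in Linear Abadi \& Plotkin Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymorphism, linear lambda calculus, recursive types, algebraic compactness, uniform fixed points}

\begin{abstract}
Birkedal, M{\o}gelberg and Petersen, following Plotkin, proved in Linear Abadi \& Plotkin Logic (LAPL) that identity extension and extensionality yield solutions to recursive type equations in polymorphic linear lambda calculus with fixed points. We show that both assumptions can be dropped if a solution may be a retract of a type. More exactly, an equational theory of the calculus is algebraically compact up to retracts if and only if it has a uniform fixed point combinator, and LAPL has one without further axioms. The solutions are initial dialgebras and satisfy a mixed induction/coinduction principle. Parametricity is needed only to show that one idempotent is the identity, which gives back the original theorem. We also solve recursive equations for type constructors, such as those of non-regular datatypes, although the calculus has no higher kinds. Finally, we construct a model showing that no choice of encoding avoids the retracts, and that the restriction we place on equations for constructors cannot be dropped.
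\end{abstract}

\maketitle

\section*{Introduction}

The second-order lambda calculus has a weakly initial algebra for every functor it can express~\cite{RP}, and relational parametricity makes these algebras initial~\cite{PA}. In 1993 Plotkin~\cite{Pl} observed that much more holds in a linear calculus with recursion. There parametricity and a fixed point combinator force initial algebras and final coalgebras to agree, and Freyd's theory of algebraic compactness~\cite{Fr90,Fr91,Fr92} then solves type equations of mixed variance. Birkedal, M{\o}gelberg and Petersen~\cite{BMP} gave full proofs. They introduced a logic, LAPL, for the polymorphic intuitionistic/linear lambda calculus with fixed points, $\pilly$. Their main theorem says that if the identity extension schema and the extensionality schemes are added to LAPL, then every equation $\alpha\cong\sigma(\alpha)$, also with parameters, has a solution which is an initial dialgebra and satisfies the mixed induction/coinduction principle of Pitts~\cite{Pi}.

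The other treatments known to us either keep parametricity or trade it for limits. The theorem is transferred to parametric LAPL-structures in~\cite{BMP08}, and R.~Hasegawa~\cite{Has} also bases recursive types on linear parametricity. Reynolds and Plotkin~\cite{RP} obtain initial algebras when all sets of parallel morphisms have equalizers. Awodey, Frey and Speight~\cite{AFS} cut down the polymorphic encodings using dependent sums and identity types, a method since extended to coinductive types~\cite{BGW} and, with equalizers, to linear inductive types~\cite{SW}. Geuvers~\cite{Ge01,Ge26} shows that some such addition is necessary in second-order dependent type theory.

In this paper we determine exactly what Plotkin's theorem depends on. We allow a solution to be a \emph{retract} of a type, that is, a type together with an idempotent term. Unlike equalizers, retracts can be adjoined formally to any category, and every functor extends to them. Our results are as follows.
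\begin{enumerate}
\item An equational theory of the calculus has a uniform fixed point combinator if and only if every definable functor on retracts, of any variance, has an initial algebra whose inverse is a final coalgebra (Theorem~\ref{thm:main}).
\item LAPL has such a combinator. Hence it solves all recursive type equations with parameters, and proves the mixed induction/coinduction principle for them, with neither identity extension nor extensionality (Theorems~\ref{thm:rec} and~\ref{thm:mixed}). Under those two assumptions our idempotent is the identity, so the main theorem of~\cite{BMP} is a special case (Proposition~\ref{prop:IE}).
\item LAPL also solves recursive equations for type \emph{constructors}, such as
\[
t(\alpha)\cong\alpha\oplus t(\alpha\otimes\alpha)
\qquad\text{or}\qquad
t(\alpha)\cong\alpha\oplus\bigl(t(t(\alpha))\lpop t(\bang\alpha)\bigr),
\]
provided that $t$ is not applied to a type containing a variable quantified in the equation (Theorem~\ref{thm:constr} and Corollary~\ref{cor:constr}). These are not covered by~\cite{BMP} even under parametricity, and the usual encodings of such types need higher kinds~\cite{JG}.
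\item Neither the retracts nor the proviso in (3) can be dropped. LAPL with extensionality does not prove that any type solves $\alpha\cong\alpha\to W$, where $W$ is the type of the fixed point combinator. There is also an equation violating the proviso which it cannot solve even by a retract (Theorem~\ref{thm:model} and Corollary~\ref{cor:bound}).
\end{enumerate}

Several ingredients are classical. Freyd~\cite{Fr90} showed that an invariant object of a locally continuous functor has a minimal one as a retract, and Simpson~\cite{Si} treated such invariants with uniformity in place of an order. The passage from compactness to a uniform fixed point operator is due to Freyd and Simpson; see~\cite{SP}. Hylomorphisms and their fusion laws are from~\cite{MFP}, and the representation of type constructors by operations on the idempotents of a universal object is Scott's~\cite{Sc}. The new point behind (1) is that no invariant object is needed to begin with. A weakly initial algebra satisfies one equation from the proof of Lambek's lemma, and this equation already produces the required idempotent.

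\subsection*{Outline}
Section~\ref{sec:setting} introduces theories, fixed point principles and retracts. Section~\ref{sec:types} treats recursive types and Section~\ref{sec:constr} recursive type constructors. Section~\ref{sec:model} constructs the model behind the negative results.

\section{Theories, fixed points and retracts}\label{sec:setting}

In this section we recall what we need from~\cite{BMP} and extract from LAPL the equational principles on which the constructions rest.

\subsection{The calculus and the logic}

The pure types of $\pill$ are given by
\[
\sigma::=\alpha\mid I\mid\sigma\otimes\sigma\mid\sigma\lpop\sigma\mid\bang\sigma\mid\Pi\alpha.\,\sigma ,
\]
and a signature may add type and term constants. A term $\Xi\mid\Gamma;\Delta\vdash t:\sigma$ has type variables $\Xi$, intuitionistic variables $\Gamma$ and linear variables $\Delta$. We write $\llam$ for linear abstraction, $\sigma\to\tau$ for $\bang\sigma\lpop\tau$, and $\lambda$ for the corresponding abstraction, so that $(\lambda x.\,t)\,\bang u=t[u/x]$. External equality is generated by the $\beta$- and $\eta$-rules and the commuting conversions. Put
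\[
W=\Pi\alpha.\,(\alpha\to\alpha)\to\alpha,\qquad
\suc=\lambda y{:}W.\,\Lambda\alpha.\,\lambda f{:}\alpha\to\alpha.\;f\,\bang(y\,\alpha\,\bang f).
\]
The calculus $\pilly$ has in addition a constant $Y:W$ with $f\,\bang(Y\sigma\,\bang f)=Y\sigma\,\bang f$.

LAPL is a predicate logic over $\pilly$ with quantifiers over types, terms, relations and admissible relations, and with comprehension for relations. Its remaining rules say the following~\cite[\S1.2]{BMP}.
\begin{itemize}
\item[(L1)] Internal equality contains external equality, and equals may be substituted for equals.
\item[(L2)] Equality and the total relation are admissible. Admissible relations are closed under equivalence, converse, conjunction, universal quantification, implication from a fixed proposition, and reindexing $(f,g)^*R=(x,y).\,R(f\,x,g\,y)$ along linear maps.
\item[(L3)] For admissible $\vec R$ there is an admissible relation $\sigma[\vec R]$, which for pure $\sigma$ unfolds by recursion on $\sigma$.
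\item[(L4)] If $R$ is admissible and $R(x,y)$ implies $R(f\,\bang x,g\,\bang y)$ for all $x,y$, then $R(Y\sigma\,\bang f,Y\tau\,\bang g)$.
\end{itemize}
Here (L4) is the axiom for $Y$ with the relational interpretation of $W$ unfolded. We write $(f,g):R\lpop S$ if $R\subset(f,g)^*S$. We use two theorems of this logic. Every relation is contained in a least admissible one~\cite[\S1.2.5]{BMP}. The \emph{logical relations lemma} says that a pure term, for any admissible relations assigned to its type variables, takes related values of its variables to related results~\cite[\S1.3]{BMP}.

\emph{Identity extension} is the schema $\sigma[\eq_{\vec\alpha}]\equiv\eq_{\sigma}$. \emph{Extensionality} says that functions, and polymorphic terms, which agree on all arguments are equal. Neither is part of LAPL, and we assume them only where we say so.

\subsection{Fixed point combinators}

A \emph{theory} $\TT$ is a congruence on the typed $\pill$ terms over some signature which contains external equality and is closed under weakening and under substitution of types and terms. Equality in any model of $\pill$ is an example. We write $=$ for equality in $\TT$. From now on terms have empty linear context unless they stand under a $\llam$. A \emph{generic} type or term is a fresh type variable or a fresh intuitionistic variable.

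\begin{defi}
A \emph{fixed point combinator} is a closed term $Z:W$ such that $f\,\bang(Z\alpha\,\bang f)=Z\alpha\,\bang f$ for generic $\alpha,f$. We write $\fix x.\,\Phi(x)$, or $\fix\Phi$, for $Z\,A\,\bang(\lambda x{:}A.\,\Phi(x))$.
\begin{enumerate}
\item $Z$ is \emph{uniform} if, in every context, whenever $L:A\lpop B$ satisfies $L\,\Phi(x)=\Psi(L\,x)$ for generic $x$, we have $L(\fix\Phi)=\fix\Psi$.
\item Consider, in a context $\Xi\mid\Gamma$, operations $\Phi_1,\dots,\Phi_m$ on types $A_1,\dots,A_m$, and finitely many equations of the form $L\,x_p=L'x_q$, where $L,L'$ are linear maps. The equations are \emph{invariant} if, in every theory extending $\TT$ (possibly over a larger signature), whenever terms $x_1,\dots,x_m$ in context $\Xi\mid\Gamma$ satisfy them, so do $\Phi_1(x_1),\dots,\Phi_m(x_m)$. We call $Z$ \emph{inductive} if invariant equations always hold for $x_p=\fix\Phi_p$.
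\end{enumerate}
\end{defi}

An inductive combinator is uniform, as one sees from the single equation $L\,x_1=x_2$. Although the calculus has no products, both properties extend to simultaneous recursion.

\begin{lem}\label{lem:tuples}
A fixed point combinator gives fixed points of operations $\Phi=(\Phi_1,\dots,\Phi_n)$ on tuples of terms. If it is uniform or inductive, the same principle holds for tuples, with linear maps acting on single components.
\end{lem}

\begin{proof}
For a tuple of types $A_1,\dots,A_n$ let $A=\bang A_1\otimes\dots\otimes\bang A_n$, and let $\pi_k:A\lpop A_k$ extract the $k$th component and discard the others. Write $\pi z$ for the tuple of the $\pi_kz$. Put $\widehat\Phi(z)=\bang\Phi_1(\pi z)\otimes\dots\otimes\bang\Phi_n(\pi z)$. Then $\pi\widehat\Phi(z)=\Phi(\pi z)$, so $\pi(\fix\widehat\Phi)$ is a fixed point of $\Phi$. The same equation transfers induction, since the $\pi_k$ are linear.

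For uniformity, let $\widehat L=\bang L_1\otimes\dots\otimes\bang L_n$. The commuting conversions give $\pi_k\circ\widehat L=L_k\circ\pi_k$. Hence $L\,\Phi(x)=\Psi(L\,x)$ implies $\widehat L\,\widehat\Phi(z)=\widehat\Psi(\widehat L\,z)$. So $\widehat L(\fix\widehat\Phi)=\fix\widehat\Psi$, and we apply $\pi$.
\end{proof}

Without extensionality, provable equality in LAPL need not be preserved by abstraction. We therefore compare the closures $\cl(t)=\Lambda\Xi.\,\lambda\Gamma.\,\llam\Delta.\,t$ of terms. For the same reason we do not use $Y$ itself as the combinator.

\begin{prop}\label{prop:lapl}
Consider LAPL over any signature with any set of closed axioms, possibly empty. Identify $t$ and $u$ if $\cl(t)=\cl(u)$ is provable. This is a theory, and $Z=Y\,W\,\bang\suc$ is an inductive fixed point combinator for it.
\end{prop}

\begin{proof}
Suppose $t'$ arises from $t$ by weakening, by substitution or by applying a term former. Then $\cl(t')$ is externally equal to $K[\cl(t)/z]$ for a term $K$ not depending on $t$: in the place of $t$, write the variable $z$ applied to the appropriate types and terms. So (L1) shows that we have a theory. Since $Z=\suc\,\bang Z$ externally, $Z$ is a fixed point combinator.

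Let invariant equations be given, and put $x_p(y)=y\,A_p\,\bang(\lambda x.\,\Phi_p(x))$ for $y:W$. Let $R(y,y')$ be the conjunction of $y=y'$ and the formulas
\[
\cl(L\,x_p(y))=\cl(L'x_q(y')),
\]
one for each equation, with closures taken over $\Xi\mid\Gamma$. Each side is linear in $y$ or $y'$, so $R$ is admissible by (L2). Now adjoin $y,y'$ as constants and $R(y,y')$ as an axiom. In the resulting theory the $x_p(y)$ satisfy the equations, and hence so do the terms $\Phi_p(x_p(y))=x_p(\suc\,\bang y)$. Thus the logic proves that $R(y,y')$ implies $R(\suc\,\bang y,\suc\,\bang y')$. By (L4) it proves $R(Z,Z)$, as required.
\end{proof}

We call this the theory of the logic. Terms equal in it are provably equal, and under identity extension and extensionality the converse holds as well.

\subsection{A category of retracts}

Fix a theory and a context $\Xi\mid\Gamma$. Let $\CC$ be the category whose objects are types and whose morphisms from $A$ to $B$ are the terms of type $A\lpop B$ modulo the theory. For LAPL with identity extension and extensionality, and with $\Gamma$ empty, this is the category $\mathbf{LinType}_\Xi$ of~\cite{BMP}.

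For a \emph{variance} $v\in\{+,-\}^n$, let $\CC^v$ be the product whose $k$th factor is $\CC$ if $v_k=+$ and $\CC^{\mathrm{op}}$ if $v_k=-$. We denote its objects and morphisms, which are tuples, by single letters. Composition with a fixed morphism, on either side, is a linear map on each component.

The Karoubi envelope $\Kar(\mathbf A)$ of a category $\mathbf A$ has as objects the pairs $(A,d)$ with $d\circ d=d:A\to A$. A morphism $(A,d)\to(B,d')$ is a morphism $f:A\to B$ with $d'\circ f\circ d=f$, and the identity of $(A,d)$ is $d$. We call $A$ the \emph{carrier} of $(A,d)$ and identify $A$ with $(A,\id)$. Put $\KK=\Kar(\CC)$ and $\KK^v=\Kar(\CC^v)$; the latter is the corresponding product of copies of $\KK$ and $\KK^{\mathrm{op}}$. A \emph{semifunctor}~\cite{Hay} preserves composition but not necessarily identities. It induces a functor $(A,d)\mapsto(GA,Gd)$ between Karoubi envelopes.

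\begin{defi}
A \emph{definable functor} $G:\KK^v\to\KK^w$ is given by a tuple of types $G(\alpha)$ and a tuple of terms $G(f):G(\alpha)\to G(\beta)$, for generic $f:\alpha\to\beta$ in $\CC^v$, such that $G(g\circ f)=G(g)\circ G(f)$ for generic $f,g$. It acts as a semifunctor by substitution, and hence as a functor on the envelopes. A \emph{definable transformation} $\theta:G\to G'$ is a tuple of terms $\theta_\alpha:G(\alpha)\to G'(\alpha)$ such that
\begin{equation}\label{eq:nat}
\theta_\beta\circ G(f)=G'(f)\circ\theta_\alpha,\qquad\theta_\alpha\circ G(\id)=\theta_\alpha .
\end{equation}
Its component at $(A,d)$ is $\theta_A\circ G(d)$.
\end{defi}

Definable functors include projections and constants and are closed under composition and tupling. A type is \emph{inductively constructed} if it is built from variables and closed types by the type formers of $\pill$. If each of its free variables occurs with one sign only, it gives a definable functor which preserves identities, the functor laws being external equalities~\cite[\S2.7]{BMP}.

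An algebra $i:G(D)\to D$ is \emph{bifree} if it is initial and $i^{-1}$ is a final coalgebra. For algebras in $\KK^v$ we require this to remain true in all larger contexts.

\section{Encoding recursive types without parametricity}\label{sec:types}

In this section we prove algebraic compactness, derive recursive types and their reasoning principle from it, and then locate the one place where parametricity has a role.

\subsection{Hylomorphisms}

Let $G$ be a semifunctor from a category $\mathbf A$ to itself. We say that $G$ \emph{has hylomorphisms} if to all $a:GA\to A$ and $c:X\to GX$ there is assigned a morphism $\hylo(a,c):X\to A$, such that
\begin{itemize}
\item[(H1)] $\hylo(a,c)=a\circ G(\hylo(a,c))\circ c$;
\item[(H2)] if $f\circ a=b\circ Gf$, then $f\circ\hylo(a,c)=\hylo(b,c)$;
\item[(H3)] if $c\circ g=Gg\circ c'$, then $\hylo(a,c)\circ g=\hylo(a,c')$.
\end{itemize}

\begin{lem}\label{lem:hylo}
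If the theory has a uniform fixed point combinator, every definable endofunctor of $\KK^v$ has hylomorphisms on $\CC^v$.
\end{lem}

\begin{proof}
Put $\hylo(a,c)=\fix h.\;a\circ G(h)\circ c$, using Lemma~\ref{lem:tuples}. Under the hypothesis of (H2) we have $f\circ(a\circ G(h)\circ c)=b\circ G(f\circ h)\circ c$ for generic $h$, so (H2) is uniformity for $h\mapsto f\circ h$. In the same way (H3) is uniformity for $h\mapsto h\circ g$.
\end{proof}

The next lemma is the central step. Note that neither composite of $\inn$ and $\out$ is assumed to be an identity, or even an idempotent.

\begin{lem}\label{lem:key}
Suppose $G$ has hylomorphisms, and $\inn:GM\to M$ and $\out:M\to GM$ satisfy
\begin{equation}\label{eq:lambek}
\out\circ\inn=G(\inn\circ\out).
\end{equation}
Then $e=\hylo(\inn,\out)$ is idempotent and is an endomorphism of the algebra $\inn$. In $\Kar(\mathbf A)$, the morphism $i=e\circ\inn$ makes $(M,e)$ an initial $G$-algebra, and its inverse is a final coalgebra.
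\end{lem}

\begin{proof}
In this proof we write composition as juxtaposition. Put $u=\inn\,\out$. By \eqref{eq:lambek},
\[
u\,\inn=\inn\,G(u),\qquad\out\,u=G(u)\,\out ,
\]
so (H2) and (H3) give $ue=e=eu$. Together with (H1) this yields
\begin{align*}
e\,\inn&=\inn\,G(e)\,\out\,\inn=\inn\,G(eu)=\inn\,G(e),\\
\out\,e&=\out\,\inn\,G(e)\,\out=G(ue)\,\out=G(e)\,\out .
\end{align*}
By the first line and (H2), $ee=e$. The two lines also show that $i=e\,\inn$ and $j=\out\,e$ are morphisms between $(GM,Ge)$ and $(M,e)$. They are mutually inverse, since
\[
ij=eue=e,\qquad ji=G(e)\,\out\,\inn\,G(e)=G(eue)=G(e).
\]

Let $a:(GA,Gd)\to(A,d)$ be an algebra and put $f=\hylo(a,\out)$. Then $df=f$ by (H1), and $fe=f=fu$ by (H3). So $f$ is a morphism $(M,e)\to(A,d)$, and
\[
fi=f\,\inn=a\,G(f)\,\out\,\inn=a\,G(fu)=a\,G(f).
\]
If $f':(M,e)\to(A,d)$ is any algebra morphism, then $f'\inn=f'i=a\,G(f')$. By (H2) we get $f'=f'e=\hylo(a,\out)$. This proves initiality. The hypotheses are unchanged on passing to $\mathbf A^{\mathrm{op}}$ and exchanging $\inn$ and $\out$, so $j$ is final.
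\end{proof}

\subsection{Algebraic compactness}

Polymorphism alone supplies the data of Lemma~\ref{lem:key}. The construction is the usual weakly initial algebra~\cite{RP}, carried out for all variances at once.

\begin{lem}\label{lem:weak}
For every definable endofunctor $G$ of $\KK^v$, in any theory, there are $M$, $\inn$ and $\out$ in $\CC^v$ satisfying \eqref{eq:lambek}.
\end{lem}

\begin{proof}
Let $a:G(\alpha)\to\alpha$ be a generic algebra. Its $k$th component has type $\Alg_k$, which is $G_k(\alpha)\lpop\alpha_k$ if $v_k=+$ and $\alpha_k\lpop G_k(\alpha)$ if $v_k=-$. Write $\Alg\to\tau$ for $\Alg_1\to\dots\to\Alg_n\to\tau$. We define an object $M$ and a morphism $p:M\to\alpha$. For every $f:X\to\alpha$, where $f$ may contain $\alpha$ and $a$ but $X$ does not contain $\alpha$, we also define $\hat f:X\to M$. If $v_k=+$, put
\[
M_k=\Pi\alpha.\,\Alg\to\alpha_k,\qquad
p_k=\llam m.\,m\,\alpha\,\bang a,\qquad
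\hat f_k=\llam x.\,\Lambda\alpha.\,\lambda a.\,f_k\,x .
\]
If $v_k=-$, put
\begin{gather*}
M_k=\Pi\gamma.\,(\Pi\alpha.\,\Alg\to\alpha_k\lpop\gamma)\lpop\gamma,\\
p_k=\llam x.\,\Lambda\gamma.\,\llam h.\,h\,\alpha\,\bang a\,x,\qquad
\hat f_k=\llam m.\,m\,X_k\,(\Lambda\alpha.\,\lambda a.\,f_k).
\end{gather*}
Then $\hat f$ contains neither $\alpha$ nor $a$ free, and $p\circ\hat f=f$ by the $\beta$- and $\eta$-rules.

Let $\inn=\hat f$ for $f=a\circ G(p)$. For any algebra $b:G(B)\to B$, substituting $B,b$ for $\alpha,a$ in $p$ gives $p^b:M\to B$ with $p^b\circ\inn=b\circ G(p^b)$. Taking $b=G(\inn)$ and $\out=p^b$ gives \eqref{eq:lambek}.
\end{proof}

\begin{thm}[Algebraic compactness]\label{thm:main}
For any theory of $\pill$ the following are equivalent.
\begin{enumerate}
\item There is a uniform fixed point combinator.
\item In every context and for every variance $v$, every definable endofunctor of $\KK^v$ has a bifree algebra.
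\item In the empty context, the endofunctor $\bang$ of $\KK$ has a bifree algebra.
\end{enumerate}
They hold for the theory of LAPL without identity extension or extensionality.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:hylo}, \ref{lem:key} and~\ref{lem:weak} show that (1) implies (2), since the terms constructed do not change when the context is enlarged. Clearly (2) implies (3). The last claim is Proposition~\ref{prop:lapl}.

For (3) implies (1) we follow the standard argument~\cite{SP}, checking that it gives a polymorphic term. Let $i$ be a bifree $\bang$-algebra on $(N,n)$, with inverse $j$. Let $w:I\to(N,n)$ be the morphism of coalgebras out of $\llam x.\;\text{let }\star\text{ be }x\text{ in }\bang\star$, and put $\infty=w\,\star$. Then $j\,\infty=\bang\infty$, and so $\infty=n\,\infty=i\,\bang\infty$. In the context $\alpha\mid f:\bang\alpha\lpop\alpha$ there is an algebra morphism $c^f:(N,n)\to\alpha$ from $i$ to $f$. Put $Z=\Lambda\alpha.\,\lambda f.\;c^f\infty$. This is a fixed point combinator, because
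\[
c^f\infty=c^f(i\,\bang\infty)=f\,\bang(c^f\infty).
\]
Suppose $L\,\Phi(x)=\Psi(L\,x)$, and let $f=\lambda x.\,\Phi(x)$ and $g=\lambda y.\,\Psi(y)$. The maps $L\circ f$ and $g\circ\bang L$ agree on $\bang x$ for generic $x$, so they are equal by the $\eta$-rule and the commuting conversion for $\bang$. Thus $L$ is an algebra morphism, and $L\circ c^f=c^g$ by initiality. Applying both sides to $\infty$ proves uniformity.
\end{proof}

\begin{rem}
In LAPL the terms $\inn$, $\out$ and $e$ do not depend on the added axioms. So the universal property is also provable as an implication inside the logic: adjoin an algebra and a map $h$ as constants, add the axiom that $h$ is an algebra morphism, and use Proposition~\ref{prop:lapl}.
\end{rem}

\subsection{Recursive type equations with parameters}

For the rest of this section the theory has a uniform fixed point combinator. We first check that solutions are again definable, so that the construction can be iterated.

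\begin{lem}\label{lem:param}
Let $G:\KK^w\times\KK^v\to\KK^v$ be definable. There are a definable functor $D:\KK^w\to\KK^v$ and a definable transformation $i_P:G(P,D(P))\to D(P)$ which at every object $P$ is a bifree algebra for $G(P,-)$.
\end{lem}

\begin{proof}
For generic $\alpha$ let $(D(\alpha),i_\alpha)$ be the bifree algebra constructed above for $G(\alpha,-)$. The construction commutes with substitution, so its instances at types are bifree as well. For generic $f:\alpha\to\beta$ let $D(f)$ be the unique morphism $h:D(\alpha)\to D(\beta)$ with $h\circ i_\alpha=i_\beta\circ G(f,h)$. By uniqueness, $D(g\circ f)=D(g)\circ D(f)$ and $D(\id)$ is the identity of $D(\alpha)$. So $D$ and $i$ are definable.

For an arbitrary object $P$ of $\KK^w$ the functor $G(P,-)$ is definable, and so has a bifree algebra. By initiality these algebras form a functor of $P$ with a natural structure map, which agrees with $(D,i)$ on $\CC^w$. Every object of $\KK^w$ is a retract of one in $\CC^w$, so natural transformations extend uniquely from $\CC^w$ to $\KK^w$. Hence the two families of algebras are isomorphic at every $P$.
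\end{proof}

Now let $\sigma(\vec\alpha,\vec\beta,\alpha,\beta)$ be a definable functor with values in $\KK$, contravariant in $\vec\alpha,\alpha$ and covariant in $\vec\beta,\beta$, where $\vec\alpha$ and $\vec\beta$ have the same length. For parameters $P=(\vec A,\vec B)$ write $\bar P=(\vec B,\vec A)$.

\begin{thm}\label{thm:rec}
There are a definable functor $\rec(P)$, with the same variance in $P$ as $\sigma$, and a definable isomorphism
\[
i_P:\sigma(P,\rec(\bar P),\rec(P))\to\rec(P)
\]
forming an initial dialgebra. That is, for all morphisms $g:\sigma(P,\omega',\omega)\to\omega$ and $g':\omega'\to\sigma(\bar P,\omega,\omega')$ of $\KK$ there is a unique pair $h:\rec(P)\to\omega$, $h':\omega'\to\rec(\bar P)$ with
\[
h\circ i_P=g\circ\sigma(P,h',h),\qquad i_{\bar P}^{-1}\circ h'=\sigma(\bar P,h,h')\circ g' .
\]
\end{thm}

\begin{proof}
We use Freyd's symmetry argument, as does~\cite[\S2.11]{BMP}. Take $v=(-,+)$ and
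\[
G(P,X^-,X^+)=\bigl(\sigma(\bar P,X^+,X^-),\;\sigma(P,X^-,X^+)\bigr).
\]
The algebras of $G(P,-)$ are the pairs $(g',g)$ in the statement, and the displayed equations say that $(h',h)$ is an algebra morphism. Lemma~\ref{lem:param} gives bifree algebras $(i^-_P,i^+_P)$ on $(D^-(P),D^+(P))$.

Exchanging the two components turns coalgebras of $G(\bar P,-)$ into algebras of $G(P,-)$ and reverses morphisms. So $(D^+(\bar P),D^-(\bar P))$ also carries an initial algebra of $G(P,-)$. Consequently there is a unique pair
\[
\phi^-_P:D^+(\bar P)\to D^-(P),\qquad\phi^+_P:D^+(P)\to D^-(\bar P)
\]
such that
\begin{equation}\label{eq:sym}
i^-_{\bar P}\circ\phi^+_P\circ i^+_P=\sigma(P,\phi^-_P,\phi^+_P),\qquad
i^-_P\circ\phi^-_P\circ i^+_{\bar P}=\sigma(\bar P,\phi^+_P,\phi^-_P).
\end{equation}
By initiality these maps are invertible and natural in $P$, so their values at generic $P$ define them. The pair $(\phi^+_P,\phi^-_P)$ satisfies the equations which characterize $(\phi^-_{\bar P},\phi^+_{\bar P})$, and hence $\phi^-_{\bar P}=\phi^+_P$.

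Put $\rec(P)=D^+(P)$ and $i_P=i^+_P\circ\sigma(P,(\phi^-_P)^{-1},\id)$. Then $i^+_P=i_P\circ\sigma(P,\phi^-_P,\id)$, and the second equation of \eqref{eq:sym} becomes
\[
i^-_P\circ\phi^-_P=\sigma(\bar P,\id,\phi^-_P)\circ i_{\bar P}^{-1}.
\]
So $(\phi^-_P,\id)$ is an isomorphism from the initial algebra $(i^-_P,i^+_P)$ to $(i_{\bar P}^{-1},i_P)$.
\end{proof}

When $P$ consists of types we have $\rec(P)=(M(P),e_P)$, where by Lemma~\ref{lem:weak}
\begin{equation}\label{eq:M}
M(P)=\Pi\alpha,\beta.\;(\alpha\lpop\sigma(\bar P,\beta,\alpha))\to(\sigma(P,\alpha,\beta)\lpop\beta)\to\beta .
\end{equation}

\subsection{A mixed induction/coinduction principle}

Here we work in LAPL with no added axioms and take $\sigma$ to be a pure type. Closed types of a larger signature can be treated as parameters. As in~\cite{BMP}, the relation $\sigma[-]$ is defined for arbitrary relations by recursion on $\sigma$; it is monotone in positive and antitone in negative arguments.

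Let $R=(\vec R_-,\vec R_+)$ be admissible relations between tuples of types $P$ and $P'$, and let $\bar R=(\vec R_+,\vec R_-)$. We give the retract $\rec$ the relational interpretation of its carrier, restricted by the idempotents:
\[
\rec[R]=(e_P,e_{P'})^*M[R].
\]

\begin{thm}\label{thm:mixed}
LAPL proves the following. Let $S_+$ be an admissible relation between $M(P)$ and $M(P')$, and let $S_-$ be any relation between $M(\bar P)$ and $M(\bar P')$. If
\[
(i_{\bar P}^{-1},i_{\bar P'}^{-1}):S_-\lpop\sigma[\bar R,S_+,S_-]
\qquad\text{and}\qquad
(i_P,i_{P'}):\sigma[R,S_-,S_+]\lpop S_+ ,
\]
then $S_-\subset\rec[\bar R]$ and $\rec[R]\subset(e_P,e_{P'})^*S_+$.
\end{thm}

\begin{proof}
We adapt the proof in~\cite[\S2.13]{BMP}. First suppose $S_-$ is admissible. For generic $P,\omega,\omega',g,g'$, put
\[
(k',k)=\hylo\bigl((g',g),\;(i_{\bar P},i_P^{-1})\bigr),
\]
with respect to the functor $G(P,-)$ of the previous proof. These are pure terms $k':\omega'\lpop M(\bar P)$ and $k:M(P)\lpop\omega$. For $(g',g)=(i_{\bar P}^{-1},i_P)$, (H1) shows that $(k',k)$ is an endomorphism of the initial dialgebra, so it is the identity $(e_{\bar P},e_P)$. The same holds for $P'$.

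Apply the logical relations lemma to $k'$ and $k$, assigning $R$ to $P$, $S_+$ to $\omega$ and $S_-$ to $\omega'$. The hypotheses say that the two values of $g'$ are related, and likewise for $g$. We conclude
\[
(e_{\bar P},e_{\bar P'}):S_-\lpop M[\bar R],\qquad(e_P,e_{P'}):M[R]\lpop S_+ .
\]
Both inclusions follow, the second by idempotence.

For general $S_-$ let $S$ be its admissible closure. The reindexing of $\sigma[\bar R,S_+,S]$ along $(i_{\bar P}^{-1},i_{\bar P'}^{-1})$ is admissible and contains $S_-$, so it contains $S$. Also $\sigma[R,S,S_+]\subset\sigma[R,S_-,S_+]$. Hence $S$ and $S_+$ satisfy the hypotheses, and the first case applies.
\end{proof}

\begin{rem}
Suppose there are no parameters, and assume the single instance $\sigma[\eq,\eq]\equiv\eq$ of identity extension. Then $S_-=S_+=\eq$ satisfy the hypotheses, and the theorem shows that $\rec[\,]$ is $(e,e)^*\eq$, the equality of the retract. The conclusion then takes Pitts' form, with equality between $S_-$ and $S_+$.
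\end{rem}

\subsection{The role of parametricity}

It remains to say when the retracts can be replaced by types. The first answer is an exact criterion.

\begin{prop}\label{prop:split}
Let $G$ be a definable endofunctor of $\KK^v$ with $G(\id)=\id$, and let $(M,e)$ be as in Lemmas~\ref{lem:key} and~\ref{lem:weak}. Then $G$ has an initial algebra in $\CC^v$ if and only if $e$ splits in $\CC^v$. In that case the initial algebra is bifree.
\end{prop}

\begin{proof}
A splitting of $e$ is an isomorphism from $(M,e)$ to an object of $\CC^v$, along which the bifree algebra can be transported. Conversely, let $i:G(D)\to D$ be initial in $\CC^v$. It is invertible by Lambek's lemma. By (H1), $\hylo(i,i^{-1})$ is an algebra endomorphism, hence the identity. Lemma~\ref{lem:key}, applied to $i$ and $i^{-1}$, now shows that $D$ is initial in $\KK^v$. So $D\cong(M,e)$.
\end{proof}

In particular, any model of $\pill$ with a uniform fixed point combinator and split idempotents has recursive types in the ordinary sense. Parametricity is a different way of meeting the criterion.

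\begin{prop}\label{prop:IE}
Assume identity extension and extensionality, and let $G$ be given by inductively constructed types. Then $e_k=\id$ whenever $v_k=+$. In particular, for inductively constructed $\sigma$ and types $P$, the object $\rec(P)$ is the type \eqref{eq:M}.
\end{prop}

\begin{proof}
For $f:B\to B'$ in $\CC^v$, let $\graph f_l$ be the graph of $f_l$ if $v_l=+$ and its converse if $v_l=-$. These relations are admissible. The graph lemma~\cite[\S2.7]{BMP} gives $G_l[\graph f]\equiv\graph{Gf}_l$, with parameters related by equality. It is stated there for one variable, but its proof, which applies parametricity of the action of $G$ to the pairs $(\id_B,f)$ and $(f,\id_{B'})$, is the same for tuples.

So if $f$ is a morphism between algebras $b$ and $b'$, then $b_l$ and $b'_l$ are related by $\Alg_l[\graph f]$ for all $l$. Let $v_k=+$. Parametricity of the elements of $M_k$ gives, in the notation of Lemma~\ref{lem:weak},
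\[
f_k\circ p^b_k=p^{b'}_k .
\]
Take for $f$ the morphism $p$ from $\inn$ to the generic algebra. We get $(p^{\inn}_k\,m)\,\alpha\,\bang a=m\,\alpha\,\bang a$ for all $m,\alpha,a$, and so $p^{\inn}_k=\id$. Next take $f=e$, which is an endomorphism of $\inn$ by Lemma~\ref{lem:key}. We get $e_k\circ p^{\inn}_k=p^{\inn}_k$, that is, $e_k=\id$.
\end{proof}

With $e_P=\id$, Theorems~\ref{thm:rec} and~\ref{thm:mixed} become the existence theorem and the reasoning principle of~\cite[\S\S2.11--2.13]{BMP}.

\section{Recursive type constructors}\label{sec:constr}

In this section the unknown of the equation is itself a functor. We assume an inductive fixed point combinator, so by Proposition~\ref{prop:lapl} the results hold in LAPL without further axioms.

Fix a variance $v$, and let $\Def$ be the category of definable endofunctors of $\KK^v$ and definable transformations. We consider expressions in an unknown $\mathsf T$, given by
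\[
E::=\Id\mid\mathsf T\circ E\mid H\circ\langle E_1,\dots,E_m\rangle ,
\]
where $m\ge0$ and $H:(\KK^v)^m\to\KK^v$ is definable. Each $E$ determines an endofunctor $T\mapsto E(T)$ of $\Def$, acting on transformations by horizontal composition. We fix one $E$ and look for a bifree algebra. The proof of Lemma~\ref{lem:weak} is not available, since it would quantify over functors.

\subsection{Hylomorphisms between functors}

\begin{lem}\label{lem:hylo2}
The endofunctor $E$ of $\Def$ has hylomorphisms, and idempotents split in $\Def$.
\end{lem}

\begin{proof}
The action of an expression on $\theta:T\to T'$ is given by
\begin{gather*}
\Id(\theta)_\alpha=\id,\qquad
(\mathsf T\circ E')(\theta)_\alpha=T'(E'(\theta)_\alpha)\circ\theta_{E'(T)(\alpha)},\\
(H\circ\langle E_1,\dots,E_m\rangle)(\theta)_\alpha=H(E_1(\theta)_\alpha,\dots,E_m(\theta)_\alpha).
\end{gather*}
These formulas make sense for any tuple $\theta$ of polymorphic terms of the right types, natural or not. For $a:E(T')\to T'$ and $c:T\to E(T)$ in $\Def$, put
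\[
\Phi_{a,c}(\theta)=\Lambda\alpha.\;a_\alpha\circ E(\theta)_\alpha\circ c_\alpha,\qquad
\hylo(a,c)=\fix\Phi_{a,c}.
\]
After abstracting $\alpha,\beta,f$, each component of \eqref{eq:nat} has the form $L\,\theta_k=L'\theta_k$ with $L,L'$ linear. These equations are invariant, because in any theory $\Phi_{a,c}$ takes definable transformations to definable transformations. So $\hylo(a,c)$ is a morphism of $\Def$, and (H1) holds.

Suppose $g\circ a=b\circ E(g)$ in $\Def$. Consider the equations \eqref{eq:nat} for $\theta$ together with $g\circ\theta=\theta'$. If they hold, then $\theta$ is a morphism of $\Def$, and
\[
g\circ\Phi_{a,c}(\theta)=b\circ E(g)\circ E(\theta)\circ c=b\circ E(g\circ\theta)\circ c=\Phi_{b,c}(\theta').
\]
So the equations are invariant under $\Phi_{a,c}$ and $\Phi_{b,c}$, which proves (H2). For (H3) use $\theta\circ g=\theta'$ instead. Finally, an idempotent $\varepsilon$ on $T$ splits through the definable functor $f\mapsto\varepsilon_\beta\circ T(f)$.
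\end{proof}

\subsection{Universes}

A \emph{universe} is an object $V$ of $\KK^v$ equipped, for each of the finitely many $H$ occurring in $E$, with morphisms
\[
\iota_H:H(V,\dots,V)\to V,\qquad\pi_H:V\to H(V,\dots,V)
\]
such that $\pi_H\circ\iota_H$ is the identity.

\begin{lem}\label{lem:universe}
For generic $\alpha$ there is a universe $V_\alpha$ with morphisms $\iota_\alpha:\alpha\to V_\alpha$ and $\pi_\alpha:V_\alpha\to\alpha$ such that $\pi_\alpha\circ\iota_\alpha=\id$.
\end{lem}

\begin{proof}
The weak sum
\[
A_1\oplus\dots\oplus A_m=\Pi\gamma.\;(A_1\lpop\gamma)\to\dots\to(A_m\lpop\gamma)\to\gamma
\]
is a definable functor. The injection $\iota=\llam x.\,\Lambda\gamma.\,\lambda\vec h.\;h_k\,x$ is natural. It has a left inverse $\pi$, which instantiates $\gamma$ at $A_k$ and supplies the identity as the $k$th argument and $\fix h.\,h$ as the others. For idempotents $d_1,\dots,d_m$ with sum $d$ we have
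\[
(d_k\circ\pi\circ d)\circ(\iota\circ d_k)=d_k\circ\pi\circ\iota\circ d_k=d_k ,
\]
so in $\KK$ every summand is a retract of the sum. Being a retract is self-dual, so the same holds for componentwise sums in $\KK^v$. Now let $V_\alpha$ carry a bifree algebra for
\[
X\mapsto\alpha\oplus\bigoplus\nolimits_H H(X,\dots,X),
\]
which exists by Theorem~\ref{thm:main}.
\end{proof}

We do not know that the retractions are natural in $\alpha$, and the construction below does not need this. Let $V,V'$ be universes, with idempotents $d,d'$. Let $f$ range over morphisms of $\CC^v$ between their carriers, and let $s$ range over operations on such morphisms, represented by tuples of terms of intuitionistic function type. For subexpressions of $E$ define
\begin{align*}
\Id^\sharp(s,f)&=d'\circ f\circ d,\\
(\mathsf T\circ E')^\sharp(s,f)&=d'\circ s(E'^\sharp(s,f))\circ d,\\
(H\circ\langle E_1,\dots,E_m\rangle)^\sharp(s,f)&=\iota'_H\circ H(E_1^\sharp(s,f),\dots,E_m^\sharp(s,f))\circ\pi_H .
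\end{align*}
All of these are morphisms $V\to V'$ of $\KK^v$. Put
\[
s_{V,V'}=\fix s.\;\lambda f.\;E^\sharp(s,f).
\]
By the fixed point equation, the values of $s_{V,V'}$ are also morphisms $V\to V'$.

\begin{lem}\label{lem:comp}
For universes $V,V',V''$ and morphisms $f:V\to V'$ and $g:V'\to V''$ of $\KK^v$,
\[
s_{V',V''}(g)\circ s_{V,V'}(f)=s_{V,V''}(g\circ f).
\]
\end{lem}

\begin{proof}
Keep $t=s_{V',V''}$ fixed, and consider the equation
\begin{equation}\label{eq:inv}
t(g)\circ s(f)=s''(g\circ d'\circ f)
\end{equation}
for generic $f,g$ between the carriers. After abstracting $f$ and $g$, its $k$th component has the form $L\,s_k=L's''_k$ with $L,L'$ linear. So it suffices to show that it is invariant.

Assume \eqref{eq:inv}. We claim that for every subexpression $E'$,
\[
E'^\sharp(t,g)\circ E'^\sharp(s,f)=E'^\sharp(s'',g\circ d'\circ f).
\]
For $\Id$ this is idempotence of $d'$. For $H\circ\langle E_1,\dots,E_m\rangle$ it follows from $\pi'_H\circ\iota'_H=H(d',\dots,d')$ and the induction hypothesis. For $\mathsf T\circ E'$, put $g_1=E'^\sharp(t,g)$ and $f_1=E'^\sharp(s,f)$. Since $t(g_1)\circ d'=t(g_1)$ and $g_1\circ d'=g_1$, the left side is
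\[
d''\circ t(g_1)\circ s(f_1)\circ d=d''\circ s''(g_1\circ f_1)\circ d ,
\]
and the induction hypothesis applies to $g_1\circ f_1$. The claim for $E$, together with $t(g)=E^\sharp(t,g)$, is the required invariance.
\end{proof}

\subsection{Solving the equation}

\begin{thm}\label{thm:constr}
For every expression $E$ there are a definable functor $T$ and a definable isomorphism $E(T)\to T$ which is a bifree $E$-algebra in $\Def$.
\end{thm}

\begin{proof}
It suffices to find any isomorphism $E(T)\cong T$ in $\Def$. It and its inverse satisfy \eqref{eq:lambek}, so Lemmas~\ref{lem:key} and~\ref{lem:hylo2} give a bifree algebra in $\Kar(\Def)$, and hence in $\Def$.

Let $T(\alpha)$ be the carrier of $V_\alpha$. For $f:\alpha\to\beta$ and a subexpression $E'$, put
\[
T(f)=s_{V_\alpha,V_\beta}(\iota_\beta\circ f\circ\pi_\alpha),\qquad
F_{E'}(f)=E'^\sharp(s_{V_\alpha,V_\beta},\;\iota_\beta\circ f\circ\pi_\alpha).
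\]
By Lemma~\ref{lem:comp} and the claim in its proof, these are definable functors. The fixed point equation says that $T=F_E$. We prove $F_{E'}\cong E'(T)$ by induction on $E'$.

The maps $\iota_\alpha$ and $\pi_\alpha$ are inverse isomorphisms between $\Id$ and $F_{\Id}$.

For $E'=H\circ\langle E_1,\dots,E_m\rangle$, let $F=H\circ\langle F_{E_1},\dots,F_{E_m}\rangle$. Then $F_{E'}(f)=\iota_H\circ F(f)\circ\pi_H$, with $\iota_H$ taken from $V_\beta$ and $\pi_H$ from $V_\alpha$. So $\iota_H\circ F(\id)$ and $F(\id)\circ\pi_H$ are inverse isomorphisms between $F$ and $F_{E'}$. By the induction hypothesis $F\cong E'(T)$.

For $E'=\mathsf T\circ E''$, let $F=F_{E''}$, and let $A$ and $B$ be the carriers of $V_\alpha$ and $V_\beta$. Then
\[
F_{E'}(f)=s_{V_\alpha,V_\beta}(F(f)),\qquad
(T\circ F)(f)=s_{V_A,V_B}(\iota_B\circ F(f)\circ\pi_A).
\]
Define
\[
\theta_\alpha=s_{V_\alpha,V_A}(\iota_A\circ F(\id)),\qquad
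\theta'_\alpha=s_{V_A,V_\alpha}(F(\id)\circ\pi_A).
\]
By Lemma~\ref{lem:comp}, both $\theta_\beta\circ F_{E'}(f)$ and $(T\circ F)(f)\circ\theta_\alpha$ equal $s_{V_\alpha,V_B}(\iota_B\circ F(f))$. Likewise, both $\theta'_\beta\circ(T\circ F)(f)$ and $F_{E'}(f)\circ\theta'_\alpha$ equal $s_{V_A,V_\beta}(F(f)\circ\pi_A)$. So $\theta$ and $\theta'$ are definable transformations. The same lemma gives
\[
\theta'_\alpha\circ\theta_\alpha=F_{E'}(\id),\qquad\theta_\alpha\circ\theta'_\alpha=(T\circ F)(\id).
\]
Hence $F_{E'}\cong T\circ F\cong T\circ E''(T)=E'(T)$.
\end{proof}

\begin{cor}\label{cor:constr}
Let $\sigma$ be generated by $\sigma::=\alpha\mid t(\sigma)\mid h(\sigma,\dots,\sigma)$, where $h$ ranges over inductively constructed types, with no condition on signs. There is a definable functor $T^+:\KK^{\mathrm{op}}\times\KK\to\KK$ such that $t(A)=T^+(A,A)$ satisfies $t(A)\cong\sigma(A)$ for every object $A$ of $\KK$, in particular for generic $A$.
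\end{cor}

\begin{proof}
Take $v=(-,+)$ and write $(X^-,X^+)^*=(X^+,X^-)$. Separate the negative and positive occurrences of the variables in each $h$, and put
\[
H(\vec X)=\bigl(h(\vec X^+,\vec X^-),\;h(\vec X^-,\vec X^+)\bigr).
\]
This turns $\sigma$ into an expression $E$. Let $T=(T^-,T^+)$ be its bifree algebra. The operation $T^*(X)=T(X^*)^*$ is a contravariant involution of $\Def$ which commutes with $E$. It takes the final coalgebra to an initial algebra, so $T\cong T^*$. Hence $T(A,A)\cong(t(A),t(A))$ for all $A$. Induction on $\sigma$ now gives $E(T)(A,A)\cong(\sigma(A),\sigma(A))$, and the result follows from $T\cong E(T)$.
\end{proof}

The types $h$ may contain quantifiers. What the grammar excludes is an argument of $t$ that contains a variable bound further out in $\sigma$.

\section{A model in which retracts are needed}\label{sec:model}

One would like to have the results of Section~\ref{sec:types} with types in place of retracts, perhaps by a better encoding, and those of Section~\ref{sec:constr} for all equations. In this section we show that both are impossible, even with extensionality. The idea is to build a model in which any retraction between types is already witnessed by finitely many unfoldings of $Y$.

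\subsection{Finite terms}

We start from the model of Coquand, Gunter and Winskel~\cite{CGW}. In it, types are continuous functors on Scott domains and embeddings, terms are continuous sections, and $\Pi\alpha.\,\sigma$ is the domain of continuous sections of $\sigma$ with the pointwise order. We interpret $I$ as the two-point domain, $\otimes$ as smash product, $\lpop$ as strict function space and $\bang$ as lifting (compare~\cite{Man}). These are continuous functors, and their term formers have the usual interpretation at each choice of domains. By induction on typing derivations, a term is strict in each linear variable. The external equalities of $\pill$ are sound, the commuting conversions because linear contexts are strict. All term formers are monotone.

A \emph{finite term} is a pure $\pill$ term, so without $Y$, which may contain a constant $\Omega:W$ denoting $\bot$. Put $Y_0=\Omega$ and $Y_{n+1}=\suc\,\bang Y_n$. The denotations $\sem{Y_n}$ increase, and $Y_n\,\sigma\,\bang f$ denotes the $n$th iterate of $f$ at $\bot$. Taking for $f$ the successor on the chain $0<1<\dots<\infty$ shows that they increase strictly.

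\begin{lem}\label{lem:finite}
No closed finite term $t:W$ satisfies $\sem t=\sem{\suc\,\bang t}$.
\end{lem}

\begin{proof}
Call a subset of a domain \emph{pointed} if it contains $\bot$. We do not require closure under limits. Given pointed subsets for the type variables, define one for each type as follows. For $I$ take the whole domain, and put
\[
P\otimes Q=\{x\otimes y\mid x\in P,\ y\in Q\},\qquad
\bang P=\{\bot\}\cup\{\bang x\mid x\in P\},
\]
and $P\lpop Q=\{f\mid f(P)\subset Q\}$. For $\Pi\alpha.\,\sigma$ take the sections whose value at each domain $X$ lies in the subset for $\sigma$, for every choice of a pointed subset of $X$.

By induction on typing derivations, a finite term takes values in these subsets whenever its variables do. Pointedness covers $\Omega$ and the eliminations of $I$ and $\bang$ at $\bot$. Type application uses that the definition commutes with substitution, and the other cases are immediate. Now take $X=\{0<1<\dots<\infty\}$ and $P=X\setminus\{\infty\}$. The successor preserves $P$, so $t$ sends it to an element of $P$. If $\sem t=\sem{\suc\,\bang t}$, this element is fixed by the successor, which is impossible.
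\end{proof}

\subsection{The model}

For a pure $\pilly$ term $t$, let $t_n$ be the finite term obtained by replacing every $Y$ by $Y_n$. The sequence $\sem{t_n}$ increases. Define $t\approx u$ to mean that
\[
\forall n\,\exists m.\;\sem{t_n}\le\sem{u_m}
\qquad\text{and}\qquad
\forall n\,\exists m.\;\sem{u_n}\le\sem{t_m},
\]
where open terms are compared at all values of their variables at once. This does not depend on the context in which the terms are typed.

\begin{lem}\label{lem:approx}
The relation $\approx$ is a theory containing the external equality of $\pilly$.
\end{lem}

\begin{proof}
Congruence and closure under substitution follow from monotonicity. Each instance of a rule of $\pill$ holds for every $n$ separately. For the rule for $Y$, write $\varphi_n$ for the function $x\mapsto\sem{f_n}(\bang x)$. The $n$th approximants of $Y\sigma\,\bang f$ and $f\,\bang(Y\sigma\,\bang f)$ denote $\varphi_n^{\,n}(\bot)$ and $\varphi_n^{\,n+1}(\bot)$, and
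\[
\varphi_n^{\,n}(\bot)\le\varphi_n^{\,n+1}(\bot)\le\varphi_{n+1}^{\,n+1}(\bot).\qedhere
\]
\end{proof}

Fix infinitely many type variables and, for each type over them, infinitely many intuitionistic variables. We interpret LAPL classically. Type quantifiers range over all these types, and term quantifiers over the $\approx$-classes of terms in these variables. A term of the logic is evaluated by substitution. Relation quantifiers range over all sets of pairs of classes.

To define admissibility, put $0_\sigma=Y\sigma\,\bang(\lambda x.\,x)$, all of whose approximants denote $\bot$. For $f:\sigma\to\sigma$ put $f^{(0)}=0_\sigma$ and $f^{(k+1)}=f\,\bang f^{(k)}$. Call $R$ \emph{admissible} if $R(0,0)$ holds and, for all linear maps $L,L'$ and all $f,g$ of suitable types,
\begin{equation}\label{eq:adm}
\bigl(\forall k.\;R(L\,f^{(k)},L'g^{(k)})\bigr)\quad\text{implies}\quad R\bigl(L(Y\sigma\,\bang f),L'(Y\tau\,\bang g)\bigr).
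\end{equation}

\begin{lem}\label{lem:ismodel}
This is a model of pure LAPL with extensionality.
\end{lem}

\begin{proof}
Lemma~\ref{lem:approx} gives (L1). To see that equality is admissible, suppose $L\,f^{(k)}\approx L'g^{(k)}$ for all $k$. For each $n$ there is $m\ge n$ with
\[
\sem{(L(Y\sigma\,\bang f))_n}=\sem{(L\,f^{(n)})_n}\le\sem{(L'g^{(n)})_m}\le\sem{(L'(Y\tau\,\bang g))_m},
\]
and symmetrically. Admissible relations are clearly closed under converse and arbitrary intersections. This covers the total relation, conjunction, universal quantification and implication from a fixed proposition. They are closed under reindexing because linear maps compose and $L\,0\approx0$ by strictness. So (L2) holds.

For (L3) we define $\sigma[\vec R]$ by the recursive clauses. These preserve admissibility as a consequence of (L2), by~\cite[\S1.2.3]{BMP}. Under the hypotheses of (L4), induction on $k$ gives $R(f^{(k)},g^{(k)})$, and \eqref{eq:adm} with $L,L'$ identities gives the conclusion.

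Finally, if $t$ and $u$ agree on all arguments, then $t\,x\approx u\,x$ for a fresh variable $x$. Since functions are ordered pointwise, $t\approx u$. The same argument with a fresh type variable applies to polymorphic terms.
\end{proof}

\subsection{Equations without solutions}

\begin{thm}\label{thm:model}
In this model:
\begin{enumerate}
\item there is no type $D$ such that $D\to W$ is a retract of $D$;
\item no type carries an initial algebra for $\bang$.
\end{enumerate}
Hence LAPL with extensionality proves neither that some type solves $\alpha\cong\alpha\to W$ nor that some type is an initial $\bang$-algebra.
\end{thm}

\begin{proof}
(1) Suppose $s:(D\to W)\lpop D$ and $r:D\lpop(D\to W)$ satisfy $r\circ s\approx\id$. Substituting $I$ for the type variables and $0$ for the term variables, we may assume everything is closed. Since $\id$ does not contain $Y$, the definition of $\approx$ gives an $n$ with $\sem{r_n\circ s_n}=\sem{\id}$. The terms
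\[
\delta=s_n\bigl(\lambda x{:}D.\;\suc\,\bang(r_n\,x\,\bang x)\bigr),\qquad t=r_n\,\delta\,\bang\delta
\]
are finite, and $\sem t=\sem{\suc\,\bang(r_n\,\delta\,\bang\delta)}=\sem{\suc\,\bang t}$. This contradicts Lemma~\ref{lem:finite}.

(2) Suppose $i:\bang D\lpop D$ is initial. It has an inverse $j$ by Lambek's lemma. The fixed point of $\Phi(h)=i\circ\bang h\circ j$ given by $Y$ is an algebra endomorphism, so it is $\approx\id$. Interpret each term by the supremum of its approximants, at some fixed values of the variables; this respects $\approx$. We obtain $\id\le\Phi^n(\bot)$ for some $n$.

Put $z_0=\bot$ and $z_{k+1}=i(\bang z_k)$. Induction on $k$ gives $\Phi^k(\bot)(z_{k+1})=z_k$, and so $z_{n+1}\le z_n$. The algebra morphism from $i$ to $\suc$ sends $z_k$ to $\sem{Y_k}$. Thus $\sem{Y_{n+1}}\le\sem{Y_n}$, a contradiction.
\end{proof}

In particular, by Theorem~\ref{thm:rec} and Proposition~\ref{prop:IE}, identity extension fails in this model, although Theorems~\ref{thm:main}, \ref{thm:rec}, \ref{thm:mixed} and~\ref{thm:constr} apply to it.

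For the last result, let $U(\alpha)$ be a type with an idempotent, both depending on $\alpha$. For a type $A$, the object $U(A)$ of $\KK$ is obtained by substitution, and $\Pi\beta.\,U(A\oplus\beta)$ carries the pointwise idempotent. We do not require $U$ to be a functor.

\begin{cor}\label{cor:bound}
In the theory of pure LAPL with extensionality there is no such $U$ with
\[
U(\alpha)\;\cong\;\alpha\oplus I\oplus(U(\alpha)\otimes U(\alpha))\oplus(U(\alpha)\lpop U(\alpha))\oplus\bang U(\alpha)\oplus\Pi\beta.\,U(\alpha\oplus\beta)
\]
in $\KK$.
\end{cor}

\begin{proof}
Suppose there is. By the proof of Lemma~\ref{lem:universe}, each summand is a retract of $U(\alpha)$. We claim that if $\sigma$ and $A$ are types in context $\Xi$, and every variable of $\Xi$ is a retract of $A$, then $\sigma$ is a retract of $U(A)$.

We use induction on $\sigma$. All type formers preserve retractions, so variables, $I$, $\otimes$, $\lpop$ and $\bang$ are handled by the first five summands. For $\Pi\beta.\,\tau$, every variable of $\Xi,\beta$ is a retract of $A\oplus\beta$. So $\tau$ is a retract of $U(A\oplus\beta)$, and $\Pi\beta.\,\tau$ is a retract of the last summand.

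Let $D$ be the carrier of $U(I)$. By the claim, the closed type $D\to W$ is a retract of $U(I)$, and hence of $D$. This contradicts Theorem~\ref{thm:model}.
\end{proof}

\section{Conclusion}

We have separated Plotkin's theorem into two parts. Existence of recursive types as retracts, with their universal property, is equivalent to the existence of a uniform fixed point combinator. Representing these retracts by types amounts to splitting explicit idempotents, which parametricity achieves and which LAPL with extensionality cannot. The retracts may be used as arguments of all definable functors, but we do not claim that they can instantiate quantifiers when the idempotents do not split.

Two questions about type constructors are left open. Our proof of Theorem~\ref{thm:constr} uses an inductive combinator, and we do not know whether a uniform one suffices. We also do not know whether identity extension allows its solutions to be chosen as types.

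\begin{thebibliography}{99}

\bibitem{AFS} S.~Awodey, J.~Frey and S.~Speight. Impredicative encodings of (higher) inductive types. In \emph{Proc.\ LICS 2018}, pages 76--85.

\bibitem{BMP} L.~Birkedal, R.~E. M{\o}gelberg and R.~L. Petersen. Linear Abadi \& Plotkin logic. \emph{Logical Methods in Computer Science}, 2(5:2):1--48, 2006.

\bibitem{BMP08} L.~Birkedal, R.~E. M{\o}gelberg and R.~L. Petersen. Category-theoretic models of linear Abadi \& Plotkin logic. \emph{Theory and Applications of Categories}, 20(7):116--151, 2008.

\bibitem{BGW} S.~Bronsveld, H.~Geuvers and N.~van der Weide. Impredicative encodings of inductive and coinductive types. arXiv:2505.13495, 2025.

\bibitem{CGW} T.~Coquand, C.~Gunter and G.~Winskel. Domain theoretic models of polymorphism. \emph{Information and Computation}, 81:123--167, 1989.

\bibitem{Fr90} P.~J. Freyd. Recursive types reduced to inductive types. In \emph{Proc.\ LICS 1990}.

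\bibitem{Fr91} P.~J. Freyd. Algebraically complete categories. In \emph{Category Theory (Como 1990)}, Lecture Notes in Mathematics 1488. Springer, 1991.

\bibitem{Fr92} P.~J. Freyd. Remarks on algebraically compact categories. In \emph{Applications of Categories in Computer Science}, LMS Lecture Note Series 177. Cambridge University Press, 1992.

\bibitem{Ge01} H.~Geuvers. Induction is not derivable in second order dependent type theory. In \emph{Proc.\ TLCA 2001}.

\bibitem{Ge26} H.~Geuvers. Non-derivability results in polymorphic dependent type theory. arXiv:2603.04014, 2026.

\bibitem{Has} R.~Hasegawa. The theory of twiners and linear parametricity. \emph{RIMS K\^oky\^uroku}, 1217, 2001.

\bibitem{Hay} S.~Hayashi. Adjunction of semifunctors: categorical structures in nonextensional lambda calculus. \emph{Theoretical Computer Science}, 41:95--104, 1985.

\bibitem{JG} P.~Johann and E.~Ghiorzi. Parametricity for nested types and GADTs. arXiv:2101.04819, 2021.

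\bibitem{Man} P.~Maneggia. \emph{Models of Linear Polymorphism}. PhD thesis, University of Birmingham, 2004.

\bibitem{MFP} E.~Meijer, M.~Fokkinga and R.~Paterson. Functional programming with bananas, lenses, envelopes and barbed wire. In \emph{Proc.\ FPCA 1991}.

\bibitem{Pi} A.~M. Pitts. Relational properties of domains. \emph{Information and Computation}, 127:66--90, 1996.

\bibitem{Pl} G.~D. Plotkin. Second order type theory and recursion. Notes for a talk at the Scott Fest, 1993.

\bibitem{PA} G.~D. Plotkin and M.~Abadi. A logic for parametric polymorphism. In \emph{Proc.\ TLCA 1993}.

\bibitem{RP} J.~C. Reynolds and G.~D. Plotkin. On functors expressible in the polymorphic typed lambda calculus. \emph{Information and Computation}, 105:1--29, 1993.

\bibitem{Sc} D.~S. Scott. Data types as lattices. \emph{SIAM Journal on Computing}, 5:522--587, 1976.

\bibitem{Si} A.~K. Simpson. Recursive types in Kleisli categories. Manuscript, University of Edinburgh, 1992.

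\bibitem{SP} A.~K. Simpson and G.~D. Plotkin. Complete axioms for categorical fixed-point operators. In \emph{Proc.\ LICS 2000}.

\bibitem{SW} S.~Speight and N.~van der Weide. Impredicativity in linear dependent type theory. arXiv:2602.08846, 2026.

\end{thebibliography}

\end{document}
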